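# Deterministic and Stochastic Sandpile Models Have Different Scaling Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary states of the Bak–Tang–Wiesenfeld and Manna sandpiles on the square lattice are shown not to share a scaling limit. The models are compared through the potential of their density fluctuations. For Manna models in any dimension $d\ge2$ we prove that a roughness bound $L^\zeta$ on this field forces the tail bound $\exp(-k^{(d+2)/(2-\zeta)-o(1)})$ on density deficits. Consequently no nondegenerate scaling limit of the field is Gaussian. For planar deterministic models, isotropic or not, the same field has a Gaussian limit. The distinction between the two classes, previously supported by simulations and field theory, is thus established for the stationary state.

---

The deterministic sandpile of Bak, Tang and Wiesenfeld (BTW) [1] and the stochastic sandpile of Manna [2] are the standard models of self-organized criticality. Whether they have the same large-scale behavior was long disputed [3,4]. Biham, Milshtein and Solomon [5] simulated models with different symmetries and found an abelian class and a stochastic class, with isotropy playing no role. The Manna model also has an abelian formulation [6], and later simulations placed the division between deterministic and stochastic rules [7,8]. The analogy with pinned interfaces [9] supports this division, since threshold fluctuations are found to be Gaussian for periodic disorder and non-Gaussian otherwise [10,11]. Rigorous work has treated the two families separately. It includes bounds on BTW avalanches [12], and results on the density and mixing of the related activated random walk, mostly in one dimension [13–15]. We know of no published proof that the undirected planar models have different scaling limits.

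In this letter we give such a proof. The main result is a bound on the probability of a density deficit in the Manna model. Its exponent is the one predicted heuristically by Pradhan and Dhar for stochastic ricepiles, and tested by them numerically in one dimension [16]. The bound excludes Gaussian fluctuations, which are the ones the deterministic models have.

We begin with the models. Each site of $\Lambda_L=\{1,\dots,L-1\}^d$ carries $z(x)$ grains. Grains are added at uniformly random sites. A site with $z(x)\ge E_c$ passes $E_c$ grains to its neighbors, and grains leaving $\Lambda_L$ are lost.

*Deterministic models:* here $d=2$ and the relaxation vector is $(n_1,n_2,n_1,n_2)$, with positive integer entries and $E_c=2n_1+2n_2$. The BTW model has $n_1=n_2=1$. We write $p_e$ for the fraction sent in direction $e$.

*Manna models:* here $d\ge2$ and $E_c\ge2$. Each of the $E_c$ grains independently takes direction $e$ with probability $p_e=p_{-e}>0$. The usual abelian Manna model has $E_c=2$.

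The maximal stable configuration can be reached from every other, so there is a unique stationary law $\pi_L$. The addition operators commute [6,17], so each of them preserves $\pi_L$.

Let $\Delta g(x)=\sum_e p_e[g(x+e)-g(x)]$, and let $G=(-\Delta)^{-1}$ in the box under consideration, with zero values outside. For a constant reference density $\rho$, define
$$H=G(\rho-z).\tag{1}$$
On average, a grain sent from $x$ raises $H(x)$ by one and leaves the other values unchanged. Thus $H$ is the interface formed by the accumulated avalanches, with the drive subtracted. Large $H$ means a deficit of sand.

A *scale of exponent* $\zeta\in(0,2)$ is a sequence $W_L$ equal to $L^\zeta$ times a positive slowly varying factor. A *scaling limit* is a limit in law of the interpolated field $H(L\,\cdot)/W_L$ in $C([0,1]^d)$. We write $\|\cdot\|$ for the maximum norm.

**Theorem.** *Consider a Manna model. Let $\rho$ and a scale $W_L$ of exponent $\zeta$ satisfy $\pi_L(\|H\|\le W_L)\ge2/3$ for all large $L$. Then for every continuous $f>0$ on $[0,1]^d$, every $\theta<(d+2)/(2-\zeta)$, and all sufficiently large $k$,*
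$$\limsup_{L\to\infty}\ \pi_L\Big(L^{-d}\sum_x f(x/L)H(x)\ge kW_L\Big)\le e^{-k^\theta}.\tag{2}$$

For comparison we need the limit expected for the deterministic models [10]. The closest published result we know concerns sites of minimal height [18], so we include a proof.

**Proposition.** *For every deterministic model there are $\rho$ and $\sigma>0$ such that $H(L\,\cdot)/L$ converges in law in $C([0,1]^2)$ to the Gaussian field $\sigma(-\sum_i p_{e_i}\partial_i^2)^{-1}\xi$. Here $\xi$ is white noise and the boundary conditions are Dirichlet.*

**Corollary.** *No Manna model has a nondegenerate Gaussian scaling limit, for any $\rho$ and any scale. In particular, no planar Manna model has the scaling limit of a deterministic model.*

The Corollary is unconditional. If a Gaussian limit $\Phi$ existed, a constant multiple of $W_L$ would satisfy the hypothesis of the Theorem. Since $(d+2)/(2-\zeta)>2$, the bound (2) would force $\int f\Phi$ to have variance zero for every continuous $f>0$. Then $\Phi$ would be deterministic.

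To prove the Theorem, we show that a region of the pile gets a new, independent chance to stop each time its interface advances by its own roughness. An energy estimate then shows that a large deficit requires many of these chances to fail. Below, $c$ and $C$ are positive constants. We use standard estimates for $G$ in a box [19], in particular
$$|\nabla^rG(x,y)|\le C(1+|x-y|)^{2-d-r},\qquad r=1,2,\tag{3}$$
which extend to the boundary by reflection.

*Single-grain dynamics:* we split topplings into single moves, as in [20]. Let $Q$ be a translate of $\Lambda_\ell$ and $\partial Q$ its set of outside neighbors. Every site has an independent stack of i.i.d. directions with law $p$. Every $x\in Q$ also has a phase $\phi(x)\in\{0,\dots,E_c-1\}$. An *emission* at $x$ moves one grain in the next direction of its stack and advances $\phi(x)$ by one modulo $E_c$.

A site is unstable if $z+\phi\ge E_c$, and an emission there is *legal*. Starting from $\phi=0$, legal emissions come in batches of $E_c$ and reproduce the Manna model. For comparison purposes we also allow forced emissions, negative heights, and emissions from $\partial Q$, which has an unlimited supply. The *odometer* $u$ counts the emissions at each site. We use the least action principle in a local form:

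> If an odometer $v$ leaves $Q$ stable, a sequence whose emissions in $Q$ are legal cannot exceed $v$ in $Q$ before it exceeds $v$ on $\partial Q$.

Indeed, just before a first excess at $x\in Q$, that site would have the same phase as under $v$ and at most as many grains. It would therefore be stable.

A sequence is *adapted* if each choice of site depends only on the initial state and the directions already used. The unused directions then remain i.i.d.

Let $A(x)$ be the second difference, in $x_1$, of $\lfloor\rho x_1^2/2\rfloor$. This integer configuration differs from $\rho$ by the Laplacian of a bounded function, so its field (1) satisfies $\|H_A\|\le C$ in every box. We use two operations:

- To *lift by $h$*, let every site of $\partial Q$ emit $\lfloor h\rfloor$ times.
- To *level*, force emissions at sites with $z>A$, following one surplus grain at a time, until $z\le A$.

Throughout, $h\ge\ell^c$ and $\ell\to\infty$. "With high probability" means with probability $1-o(1)$, uniformly in the position of $Q$ and in the admissible initial states. We write $g^Q$ for the harmonic extension to $Q$ of the values of $g$ on $\partial Q$.

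**Lemma 1.** *With high probability, at all times in an adapted sequence,*
$$\|H-H_{\rm initial}-u+u^Q\|\le(\log\ell)^2\|u\|^{2/3},\tag{4}$$
*where $\|u\|$ includes the values on $\partial Q$.*

*Proof.* An emission from $y$ in direction $e$ changes $H(x)$ by $G(x,y)-G(x,y+e)$. The mean change is $\delta_{xy}$ for $y\in Q$. For $y\in\partial Q$ it is minus the harmonic measure of $y$ from $x$. Thus the expression inside the norm is a martingale at each $x$. Moreover,
$$\sum_y\max_e|G(x,y)-G(x,y+e)|^2\le CG(x,x)\le C\log\ell .$$
While $\|u\|\le2^n$, the squared bounds on the increments therefore sum to at most $C2^n\log\ell$. By Azuma's inequality, the martingale exceeds $(\log\ell)^22^{2(n-1)/3}$ in absolute value during this period with probability at most $2\exp(-c2^{n/3}\log^3\ell)$. Sum over $n\ge0$ and $x$. ∎

**Lemma 2.** *Fix $B$. If $-Bh\le H_{\rm initial}\le-h/2$ in $Q$, then with high probability leveling ends with $z=A$ and $u=-H_{\rm initial}+o(h)$.*

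*Proof.* Until $\|u\|$ exceeds $(B+1)h$, the error in (4) is $o(h)$. At sites that have not emitted, $H-H_A$ is then negative. At sites that have emitted, $\Delta(H-H_A)=z-A\ge0$. The maximum principle gives $H\le H_A$. Hence $u\le Bh+o(h)$, and the level $(B+1)h$ is never reached. At the end $H-H_A=G(A-z)\ge0$, so $z=A$. Equation (4) gives $u$. ∎

The next lemma is the step that fails for a deterministic rule. It parallels the loss of memory in activated random walk [14]. Random parities were also used for the Manna model in [21].

**Lemma 3.** *Start from $(A,\phi)$, lift by $h$, and level. The result is $(A,\phi')$, where the law of $\phi'$ is within $o(1)$ of uniform in total variation.*

*Proof.* The entering grains perform independent random walks until they leave $Q$. The vector $\phi'-\phi$ is their total local time modulo $E_c$. The expected number of walks that hit a given $x$ is $\lfloor h\rfloor/G(x,x)$. By a Chernoff bound, with high probability every site is hit by at least $\log^2\ell$ walks.

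Erase from each walk the round trips $x\to y\to x$ with $x$ on the even sublattice and $y\in Q$. Condition on the reduced walks. The strings erased at different stays are independent. At $x$, the string through $y_1,\dots,y_n$ has probability proportional to $\prod_i p_{y_i-x}^2$.

Each stay therefore produces any prescribed numbers of trips to the neighbors of $x$ in $Q$, modulo $E_c$, with probability at least $c$. After $\log^2\ell$ stays these residues are uniform, up to an error $(1-c)^{\log^2\ell}$. Thus, up to a total error $o(1)$, each edge $xy$ of $Q$ adds an independent uniform multiple of $\delta_x+\delta_y$ to the phases. Since $Q$ is connected and bipartite, these vectors generate the kernel of
$$\phi\mapsto\sum_{x\ \rm even}\phi(x)-\sum_{x\ \rm odd}\phi(x)\pmod{E_c}.$$

It remains to randomize this staggered sum. It is determined by the reduced walks, and the boundary emissions contribute to it independently. Fix a boundary site adjacent to an even site of $Q$. Each of its $\lfloor h\rfloor$ grains contributes $0$ if it does not enter, and $1$ if it enters and leaves at once. Both events have probability at least $c$, so the sum is asymptotically uniform. ∎

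*A chance to stop:* let $u$ be the odometer of the legal stabilization of $(A,\phi)$ in $Q$, and define
$$q(k)=\limsup_{\ell\to\infty}\ \sup_{Q,\phi}\ \mathbb P(\|u\|>kW_\ell).$$
The hypothesis on $\pi_L$ enters only through the following lemma.

**Lemma 4.** *$q(6)\le2/3$.*

*Proof.* Put $h=W_\ell$ and take a stationary $\eta$ in $Q$ with zero phases. Run two sequences on the same stacks.

In the first, lift by $2h$, level, lift by $h$, and level. Suppose $\|H_\eta\|\le h$. By Lemmas 1–3, with high probability we reach $(A,\phi')$ with odometer $u_0=3h-H_\eta+o(h)$. The phases $\phi'$ are almost uniform and are independent of the unused directions.

In the second, lift by $5h$ and stabilize legally, with odometer $u_1$. The result $\eta'$ is stationary. With probability at least $1/3$, both $\|H_\eta\|\le h$ and $\|H_{\eta'}\|\le h$. On this event (4) first gives $\|u_1\|\le8h$, and then
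$$u_1-u_0=2h+H_{\eta'}+o(h)\in[0,4h]\quad\text{on }Q\cup\partial Q .$$

So $u_1-u_0$ stabilizes $(A,\phi')$ using the unused directions. By least action, the legal stabilization of $A$ with uniform phases has odometer at most $4h$ with probability at least $1/3-o(1)$.

From arbitrary phases, first apply Lemma 3. This costs $h+o(h)$ emissions per site, and least action gives the claim. ∎

*Independent tests:* fix $K$ and put $h=KW_\ell$. Let $j\ge1$ be an integer and let $\psi\ge h$ be a deterministic function on $\partial Q$. Starting from $(A,\phi)$, the *test* $(Q,\psi,j)$ has three steps:

1. Force $\lfloor\psi\rfloor$ emissions on $\partial Q$ and $\lfloor\psi^Q-h\rfloor$ emissions in $Q$.
2. Level.
3. Stabilize legally.

The test *passes* if its total odometer is at most $\psi^Q+(j+1)h$ throughout $Q$. All tests read the same stacks from the beginning. Tests in boxes with disjoint closures $Q\cup\partial Q$ are independent.

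**Lemma 5.** *Let $n$, the $j_t$ and the $\psi_t/h$ be bounded independently of $\ell$. If $\psi_{t+1}\ge\psi_t+4j_th$ on $\partial Q$, then*
$$\mathbb P\big(\text{the tests }(Q,\psi_t,j_t),\ t\le n,\text{ all fail}\big)\le\prod_{t\le n}q(j_tK)+o(1).$$

*Proof.* Condition on the directions used in step 1 of test $t$. An earlier test $s$ is decided before it reads beyond level $\psi_s^Q+(j_s+1)h\le\psi_t^Q-2h$ in $Q$. Its outcome is therefore known.

By Lemma 1, with high probability step 1 leaves $H=-h+o(h)$. By Lemma 2, step 2 then reaches $A$ with total odometer $\psi^Q+o(h)$, again with high probability. Step 3 uses fresh directions. It exceeds $j_th$ emissions at some site with probability at most $q(j_tK)+o(1)$. ∎

Take $K=6$, $j_t=1$ and $\psi_t=4th$. If one of $n$ tests passes, least action bounds the legal odometer by $(4n+2)h$. Hence $q(24n+12)\le(2/3)^n$. In particular, for $\alpha=1/2$,
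$$q(k)\le e^{-k^\alpha}\quad\text{for all large }k.\tag{5}$$

*The energy of a deficit:* we now pass from boxes of side $\ell$ to a box $M$ times larger.

**Lemma 6.** *Assume (5) for some $\alpha\in(0,2]$. Fix a sufficiently large integer $M$ and any $S\ge1$. Put $\ell=\lfloor L/M\rfloor$, $K=(\log M)^{2/\alpha}$ and $h=KW_\ell$. With probability at least $1-\exp(-S^{\alpha/2})-o(1)$, the legal stabilization of $(A,\phi)$ in a translate $\Lambda$ of $\Lambda_L$ satisfies*
$$\|u\|\le Ch\big(M^2+\sqrt{S\log M}\big),\qquad L^{-d}\sum_xu(x)\le Ch\big(M^2+M^{1-d/2}\sqrt S\big).\tag{6}$$
*The constant $C$ does not depend on $M$ or $S$.*

*Proof.* Take at most $CM^d$ translates $Q_i$ of $\Lambda_\ell$ on a grid of spacing $\lfloor\ell/4\rfloor$, so that their cores cover $\Lambda$. The core of $Q_i$ consists of the sites at distance at least $\ell/4$ from $\partial Q_i$. Extend the phases by zero outside $\Lambda$.

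Suppose that a function $\psi\ge h$ satisfies
$$\psi-\psi^{Q_i}\ge(j_i+1)h\quad\text{on the core of each }Q_i,\tag{7}$$
and that all the tests $(Q_i,\psi,j_i)$ pass. Then $u\le\psi$. For otherwise consider the first emission making $u(x)>\psi(x)$, and choose a core containing $x$. Least action in that box gives $u(x)\le\psi^{Q_i}(x)+(j_i+1)h\le\psi(x)$, a contradiction.

We search for such a barrier. Let $\Lambda'$ be the box of side $3L$ with the same center $x_0$ as $\Lambda$. Let $m\ge0$ vanish outside $\Lambda'$ and satisfy $\mu:=-\Delta m\ge0$ inside. A tilde denotes averaging over a cube of radius $3\ell$. Set
$$\psi=C_0h\big(4dM^2-|x-x_0|^2/\ell^2\big)+\tilde m .$$

Choose bumps $0\le b_i\le1$ with $|\nabla b_i|\le C/\ell$, equal to one within maximum-norm distance $\ell$ of the center of $Q_i$ and zero beyond distance $2\ell$. On $Q_i\cup\partial Q_i$ we have
$$\tilde b_i\ge c,\qquad\tilde\mu\ge c\ell^{-d}\langle b_i,\mu\rangle ,$$
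where $\langle\cdot,\cdot\rangle$ is the sum over sites. The mean exit time from a core is at least $c\ell^2$. For a large constant $C_0$ it follows that, on the core,
$$\psi-\psi^{Q_i}=G_{Q_i}(-\Delta\psi)\ge2h+c_1\ell^{2-d}\langle b_i,\mu\rangle .$$
Thus (7) holds with
$$j_i=1+\big\lfloor c_1\ell^{2-d}\langle b_i,\mu\rangle/h\big\rfloor.\tag{8}$$

Start with $m=0$. If some test fails, select the first failed box $Q_i$. Replace $m$ by the minimizer of the energy $\mathcal D(g)=\langle g,-\Delta g\rangle$ among functions vanishing outside $\Lambda'$ with
$$g\ge m+C_1j_ih\,b_i .$$
This minimizer is superharmonic in $\Lambda'$. For large $C_1$, the new $\psi$ is higher by at least $4j_ih$ on $\partial Q_i$, and it is nowhere lower. Recompute (8) and repeat. Stop when all tests pass, or when the selected strengths $j^{(1)},j^{(2)},\dots$ satisfy $\sum_t(j^{(t)})^2>S$.

By (8) and $\mathcal D(b_i)\le C\ell^{d-2}$, one update increases the energy by at most
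$$2C_1j_ih\langle b_i,\mu\rangle+(C_1j_ih)^2\mathcal D(b_i)\le Cj_i^2h^2\ell^{d-2}.$$
Every barrier that is tested therefore has
$$\mathcal D(m)\le CSh^2\ell^{d-2}.\tag{9}$$

Now use $\langle g,m\rangle^2\le\langle g,G_{\Lambda'}g\rangle\,\mathcal D(m)$. For the averaging kernel, the first factor is at most $C\ell^{2-d}\log M$. For $g=1$, it is at most $CL^{d+2}$. These two choices give the bounds (6) for $\psi$, and hence for $u$ if all tests pass. Also, $\langle b_i,\mu\rangle^2\le\mathcal D(b_i)\mathcal D(m)$ gives $j_i\le C\sqrt S$. So the boundedness assumptions of Lemma 5 hold.

It remains to bound the probability of the other way of stopping. A list of $n$ selected boxes determines all the barriers and strengths along it. There are at most $(CM^d)^n$ such lists, and $n\le S+1$.

Color the boxes with a bounded number of colors, so that distinct boxes of one color have disjoint closures. For a fixed list, some color carries a fixed fraction of $\sum_t(j^{(t)})^\alpha$. Apply Lemma 5 and (5) in each box of that color. The list occurs with probability at most
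$$\exp\Big(-cK^\alpha\sum_t(j^{(t)})^\alpha\Big)+o(1).$$
The sum is at least $n$. Since $\alpha\le2$, it is also at least $S^{\alpha/2}$. For large $M$, the total probability is therefore at most
$$\sum_{n\ge1}(CM^d)^ne^{-c(\log M)^2(n+S^{\alpha/2})}+o(1)\le e^{-S^{\alpha/2}}+o(1).\qquad∎$$

*Proof of the Theorem.* Take $S=M^4$ in Lemma 6. Since $W_\ell/W_L\to M^{-\zeta}$, the first bound in (6) gives
$$q\big(CM^{2-\zeta}(\log M)^{2/\alpha+1/2}\big)\le\exp(-M^{2\alpha}).$$
So (5) for $\alpha\le2$ implies (5) for every exponent below $2\alpha/(2-\zeta)$. Because $2/(2-\zeta)>1$, finitely many repetitions reach $\alpha=2$.

Now take $\alpha=2$ and $S=M^{d+2}$. Let $z^+$ be the legal stabilization of $(A,\phi)$ in $\Lambda_L$, and write $f$ for $f(\cdot/L)$. By (6) and Lemma 1, uniformly in $\phi$,
$$\mathbb P\big(L^{-d}\langle f,H_{z^+}\rangle>CM^{2-\zeta}(\log M)W_L\big)\le e^{-M^{d+2}}+o(1).\tag{10}$$

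To transfer this to $\pi_L$, lift a stationary configuration by $L^3$. Legal stabilization then produces a stationary $\eta'$. Alternatively, level first and then stabilize. Since $\|H\|\le CL^2$ before the lift, Lemma 2 shows that leveling reaches $A$ with high probability. The second route thus ends in a state $z^+$ obeying (10).

By least action, the second odometer dominates the first. We can therefore pass from $\eta'$ to $z^+$ by an adapted sequence: follow the second route and perform only the emissions not yet made.

An emission at $y$ changes $\langle f,H\rangle$ by $Gf(y)-Gf(y+e)$. This change has mean $f(y)\ge c$, and by (3) its absolute value is at most $CL$. Hence $\exp(-c'\langle f,H\rangle/L^2)$ is a supermartingale for a small constant $c'>0$, and
$$\mathbb P\big(\langle f,H_{\eta'}\rangle>\langle f,H_{z^+}\rangle+L^dW_L\big)\le e^{-c'L^{d-2}W_L}\to0 .$$
So (10) also holds under $\pi_L$. Choosing the largest $M$ with $CM^{2-\zeta}\log M<k$ gives (2). ∎

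We turn to the deterministic models and prove the Proposition.

*The tree representation:* regard the entries of the relaxation vector as edge multiplicities, and identify all outside sites with a single sink. From now on $e$ denotes an edge. The law $\pi_L$ is uniform on recurrent configurations [17].

Give the edges independent uniform labels, and use the burning bijection of Cori and Le Borgne [22]. The sink is burnt first. At each step, examine the lowest-labelled unexamined edge from a burnt site to an unburnt site $x$. The site $x$ burns when $E_c-z(x)$ edges into it have been examined. The edges that cause burning form a uniform spanning tree $T$, independent of the labels.

An edge $e\notin T$ closes a cycle $C_e$, formed with the two tree branches from its endpoints to their common ancestor. Let $t$ be the highest-labelled tree edge of $C_e$. The branch not containing $t$ burns completely before $t$ is examined. If $e$ has a lower label than $t$, it is therefore examined before $t$. If it has a higher label, both branches burn first and $e$ is never examined.

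Put $a_e=1$ if $e\notin T$ has the highest label on $C_e$, and $a_e=0$ otherwise. Then $E_c-z(x)$ is the sum of $1-a_e$ over the edges whose later-burning endpoint is $x$.

For $g$ vanishing outside $\Lambda_L$, let $\bar g(e)$ be its average over the endpoints of $e$. Its value at the later endpoint is $\bar g(e)\pm\frac12\nabla_eg$. Put $J_e=\pm(1-a_e)/2$, with the same sign. Summation gives
$$\langle g,z-\rho\rangle=\sum_e\bar g(e)(a_e-a_e^\infty)-\sum_eJ_e\nabla_eg .\tag{11}$$
Here $a_e^\infty$ is the infinite-volume mean of $a_e$, and $\rho=\frac12E_c+\frac12\sum_{e\ni0}a_e^\infty$. Taking $g=G(x,\cdot)$ gives $-H(x)$.

We use three standard properties of $T$ [23].

(i) Increasing functions of disjoint sets of edges are negatively correlated.

(ii) $\mathbb P(F\subset T)=\det(Y(e,e'))_{e,e'\in F}$, where $Y(e,e')=E_c^{-1}\nabla_e\nabla_{e'}G$.

(iii) Far from the boundary, $T$ converges locally to an ergodic one-ended tree, which stochastically dominates it.

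At distance $\delta$ from the boundary, the single-edge probabilities of the two trees differ by $O(\delta^{-2})$, by (ii) and the gradient estimate for harmonic functions. By domination, their laws in a box of radius $R\le\delta/2$ differ by $O(R^2/\delta^2)$ in total variation.

There is also a $\beta\in(0,1)$ such that
$$\mathbb P(e\notin T,\ \operatorname{diam}C_e\ge R)\le CR^{-\beta}.\tag{12}$$
To see this, note that one of the two branches has diameter at least $R/2-1$. To bound a given branch, generate it second in Wilson's algorithm [23]. In each dyadic annulus its walk encircles $e$ or exits the box with probability at least $c$. Either event stops the walk, since the first path joins $e$ to the boundary.

*The current term:* by one-endedness, $J_e$ is almost surely determined by a finite part of the infinite tree and its labels. Its infinite-volume mean is zero by reflection symmetry.

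Divide the box into $r\times r$ blocks. Let $J_B$ be the sum of the absolute values of the horizontal and vertical averages of $J$ in block $B$. By (iii) and the ergodic theorem, the average of $\mathbb EJ_B$ over blocks tends to zero as $L\to\infty$ and then $r\to\infty$.

By (3), replacing $\nabla G(x,\cdot)$ by a constant vector in each block costs $O(r\log L)$. Splitting the sum at distance $\varepsilon L$ from $x$ gives
$$L^{-1}\max_x\Big|\sum_eJ_e\nabla_eG(x,\cdot)\Big|\le C\varepsilon+C\varepsilon^{-1}\operatorname{avg}_BJ_B+o(1).$$
Thus the last term of (11) contributes $o(L)$ to $\|H\|$ in probability.

*The mean:* for $R=1,2,4,\dots$, let $a_e^R=a_e\mathbf 1\{R\le\operatorname{diam}C_e<2R\}$. Given $T$, its mean is at most $1/R$ and depends only on edges within distance $2R$ of $e$. At distance $\delta$ from the boundary, (12) and the total variation bound give
$$|\mathbb Ea_e-a_e^\infty|\le C\sum_RR^{-1}\min(R^{-\beta},R^2/\delta^2)\le C\delta^{-1-\beta/3}.$$
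The sum of $G(x,\cdot)$ over the sites at distance $\delta$ from the boundary is at most $C\delta$. Replacing $a_e^\infty$ by $\mathbb Ea_e$ therefore changes $H$ by $O(L^{1-\beta/3})$. It remains to study
$$X(g)=\sum_RX_R(g),\qquad X_R(g)=\sum_eg(e)(a_e^R-\mathbb Ea_e^R).$$

*Tightness:* given the labels, $a_e^R$ is increasing in $T$, because it indicates that $T$ contains one of a specified family of paths. By (i) and the independence of the labels, variables $a_e^R$ at mutual distances greater than $5R$ are negatively associated.

For any distinct $e,e'\notin T$, Cauchy–Schwarz over the tree labels gives
$$\mathbb E(a_ea_{e'}\mid T)\le\frac{2}{|C_e||C_{e'}|}.$$
With (12), this yields $\mathbb Ea_e^Ra_{e'}^R\le CR^{-2-\beta}$. Only $O(R^2)$ edges $e'$ can be positively correlated with $e$. Treating the positive and negative parts of $g$ separately, we obtain
$$\|X_R(g)\|_{L^2}\le CR^{-\beta/2}\|g\|_2 .\tag{13}$$

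Next, split the edges into $O(R^2)$ negatively associated classes. Hoeffding's inequality in each class gives $\|X_R(g)\|_{L^4}\le CR^2\|g\|_2$. Interpolating with (13) and summing over $R$, we find an $s>2$ such that
$$\|X(g)\|_{L^s}\le C\|g\|_2 .\tag{14}$$
By (3),
$$\|G(x,\cdot)-G(x',\cdot)\|_2^2\le C|x-x'|^2\log\frac{2L}{|x-x'|}.$$
Since $s>2$, Kolmogorov's criterion gives tightness of the field $X(\bar G(x,\cdot))/L$ in $C([0,1]^2)$.

*The Gaussian limit:* take $g(e)=f(e/L)$, with $f$ smooth and compactly supported in the open square. Keep at first only the terms with $R\le R_0$. By (ii) and (3), the covariances of the truncated variables are $O(|e-e'|^{-4})$, uniformly in $L$. By (iii), the variance of the sum divided by $L^2$ converges to a constant times $\int f^2$.

Group the terms into $r\times r$ blocks separated by corridors of width $6R_0$, and replace $f$ by a constant on each block. The resulting error in $X(g)/L$ vanishes in mean square as $L\to\infty$ and then $r\to\infty$. The unweighted block sums $Z_B$ are negatively associated, so Newman's inequality [24] applies:
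$$\Big|\mathbb Ee^{i\sum t_BZ_B}-\prod_B\mathbb Ee^{it_BZ_B}\Big|\le\sum_{B\ne B'}|t_Bt_{B'}\operatorname{Cov}(Z_B,Z_{B'})| .$$
For $t_B=O(1/L)$, the right side vanishes in the same limit. The central limit theorem for independent bounded variables now applies.

Equation (13) removes the truncation. Hence $X(g)/L$ converges to a centered normal variable of variance $\sigma^2\int f^2$. Equation (14) extends this to linear combinations of the kernels $G(x,\cdot)$, which converge in $L^2$ to their continuum counterparts. This identifies the finite-dimensional limits.

Finally, given $T$ and the labels on $T$, the $a_e$ are independent. A positive density of edges close a cycle of length at most four, and each of these has mean conditional variance at least $c$. Thus $\sigma>0$. ∎

In summary, the planar deterministic models have a Gaussian stationary scaling limit, and the Manna models cannot have one. This holds for every anisotropy, and also when the two rules have the same threshold and the same mean relaxation vector. Both families are abelian, so the difference comes from the randomness of the rule. At the BTW scale $W_L=L$, either the Manna field is not tight, or its deficit tail is at most $\exp(-k^{4-o(1)})$, compared with $\exp(-ck^2)$ for BTW. With the numerical estimate $\zeta\approx0.75$ for the planar Manna model [25], the exponent in (2) would be about $3.2$.

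Several questions remain open here. We have not shown that the Manna model has a scaling limit, nor a lower bound matching (2). The separation concerns the stationary field in the uniform topology, and does not by itself show that the avalanche exponents differ. The proof also does not cover the Zhang models of [5], or Manna rules with correlated directions. For the latter, an analogue of Lemma 3 is the natural next step.
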